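\documentclass[aps,prd,preprint,floats]{revtex4}

\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\pagestyle{plain}

\title{Exact Proton Stability and the Seesaw Scale from Anomaly Cancellation in Supersymmetric Type III Seesaw Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomaly free $U(1)_X$ of the supersymmetric type III seesaw model forbids R-parity violation. However, it only suppresses Planck induced proton decay, and it leaves the $\mu$ term and the seesaw scale unexplained. We show that the proton decay operators cannot be removed with triplets and singlets alone, and that all three defects are cured by adding one vector-like quark. We classify the generation blind $U(1)_X$ symmetries with one such quark that are broken by two singlets, allow renormalizable Yukawa couplings and give $\mu$ of the order of the soft masses $\tilde m$. Every solution leaves proton hexality unbroken, so that R-parity and proton stability are exact. Every solution also has the seesaw scale $(\tilde m M_{Pl}^4)^{1/5}\simeq 2\times10^{15}$ GeV. The smallest one contains two triplets and a diquark. We complete it to an anomaly free model whose superpotential contains no mass other than $M_{Pl}$. In the left-right version, the gauge symmetry makes the proton exactly stable whenever the number of triplets is not a multiple of three.
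\end{abstract}

\maketitle

\section{Introduction}

Gauge invariance alone allows the minimal supersymmetric standard model (MSSM) three kinds of terms that must be small or absent: (i) the renormalizable R-parity violating couplings; (ii) the operators $QQQL/M_{Pl}$ and $u^cu^cd^ce^c/M_{Pl}$, which make the proton decay too fast unless their coefficients are below about $10^{-7}$ \cite{pdecay,RNM}; and (iii) a term $\mu H_uH_d$ with $\mu\sim M_{Pl}$. The seesaw mechanism adds a fourth puzzle, namely why its scale is about three orders of magnitude below $M_{Pl}$. One would like a single gauge symmetry to account for all four.

The type III seesaw \cite{type3} admits an anomaly free, generation blind $U(1)_X$ different from $B-L$ \cite{barr,AEM}. Mohapatra \cite{RNM} showed that in the supersymmetric version, MSSM$_{III}$, this symmetry removes (i) and suppresses (ii). The suppression is not sufficient. The charged lepton Yukawa couplings carry $X$ charge, which forces the breaking scale up to about $3\times10^{15}$ GeV, and the coefficient of $u^cu^cd^ce^c$ must then be tuned to about $3\times10^{-5}$. His left-right version needs no such tuning if the breaking scale is below $10^{12}$ GeV. In both versions the proton decays, and both $\mu$ and the breaking scale are put in by hand.

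The proton is exactly stable if the gauge group leaves baryon triality unbroken \cite{IR}. The product of baryon triality and matter parity is known as proton hexality, $P_6$ \cite{P6}. It has been derived from an anomalous flavor $U(1)$ \cite{DLMT} and from an anomaly free $U(1)$ that distinguishes the lepton generations and allows the $\mu$ term \cite{LeeMa}. Without supersymmetry, exact stability has been obtained from lepton flavor dependent charges \cite{DGT} and from gauged baryon number \cite{FOP}.

The work closest to ours uses a $U(1)$ that also forbids the $\mu$ term, which is known to require new colored fields \cite{chiral}. Lee, Luhn and Matchev \cite{LLM} obtained baryon triality from a TeV scale $U(1)$ with three exotic quark pairs and R-parity violation. Hur, Lee and Luhn \cite{HLL} found the MSSM charges that would leave $P_6$, but left the exotic fields and the full set of anomaly conditions open. Hundi, Pakvasa and Tata \cite{HPT} broke the $U(1)$ at $10^{11}$ GeV and found models without $\Delta B=1$ operators. These violate R-parity and contain stable colored particles of multi-TeV mass. A single pair of color triplets was used in \cite{FGS}, together with two extra $U(1)$ factors.

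In this paper we show that one anomaly free, generation blind $U(1)_X$ can solve all four problems, with exact R-parity and an exactly stable proton. To our knowledge this has not been achieved before. The only new fields with standard model charges are two seesaw triplets and one vector-like quark. We do not choose their charges so as to obtain $P_6$ or the right seesaw scale: both follow from anomaly cancellation. The ingredients taken from earlier work are $P_6$ itself and the generation of $\mu$ along an almost flat direction \cite{flat,HPT}.

In sec.~II we show why MSSM$_{III}$ must be extended, classify its extensions by one quark pair, and work out the smallest of them. Sec.~III treats the left-right model. Sec.~IV contains comments and a summary.

\section{MSSM$_{III}$ extended with one vector-like quark}

We add to the MSSM $N_\Sigma$ triplets $\Sigma(1,3,0)$, a quark pair $K(3,1,Y_K)+K^c(\bar3,1,-Y_K)$, and standard model singlets. Hypercharge is normalized to $Y(e^c)=1$, and all ratios of charges are taken to be rational. The $X$ charges of the quarks and leptons are the same in each generation.

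Adding a multiple of $Y$ to $X$ affects neither anomaly cancellation nor the charge of any standard model invariant operator. We use this freedom to set $X(Q)=0$. The charges of $u^c,d^c,L,e^c,H_u,\Sigma,K,K^c$ are denoted by $n_u,n_d,n_l,n_e,n_H,n_\Sigma,n_K,n_{K^c}$, and we define
\be
n_\mu=X(H_uH_d),\qquad k=n_K+n_{K^c}.
\ee
The $SU(3)_c^2X$, $SU(2)_L^2X$, $Y^2X$ and $YX^2$ anomalies are proportional to
\bea
A_3&=&3(n_u+n_d)+k,\label{A3}\\
A_2&=&3n_l+n_\mu+4N_\Sigma n_\Sigma,\label{A2}\\
A_Y&=&8n_u+2n_d+3n_l+6n_e+n_\mu+6Y_K^2k,\label{AY}\\
A_X&=&3(-2n_u^2+n_d^2-n_l^2+n_e^2)+n_H^2-(n_\mu-n_H)^2+3Y_K(n_K^2-n_{K^c}^2).\label{AX}
\eea
Singlets enter only the two remaining anomalies, ${\rm Tr}X$ and ${\rm Tr}X^3$.

We assume that $U(1)_X$ is broken by singlets. Unless stated otherwise, $X$ is normalized so that the charges of the singlets with vevs generate the integers. An operator is then allowed by the unbroken discrete symmetry if and only if its charge is an integer.

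\subsection{Triplets and singlets are not enough}

One might hope to repair MSSM$_{III}$ by changing the number of triplets or their charges. This is not possible:

{\it Suppose that all fields beyond the MSSM are colorless and have zero hypercharge, and that $QH_uu^c$ is gauge invariant. If the unbroken symmetry allows $LH_de^c$, $H_uH_d$ and the Majorana mass operator $(LH_u)^2$, then it allows $QQQL$ and $u^cu^cd^ce^c$.}

To see this, note that the new fields do not contribute to $A_3$, $A_Y$ or $A_X$. By assumption $n_\mu$ is an integer, and so are
\be
r=n_\mu-X(LH_de^c),\qquad w=X(LH_uLH_u)=2(n_l+n_H).
\ee
We have $n_u=-n_H$ and $n_e=n_H-n_l-r$. The condition $A_3=0$ gives $n_d=n_H$, and $A_Y=0$ then gives $3n_l=n_\mu-6r$. Substituting in Eq.~(\ref{AX}),
\be
A_X=2n_H(n_\mu-3n_l-3r)+6n_lr+3r^2-n_\mu^2=3r(r+w)-n_\mu^2 .
\ee
Hence $A_X=0$ forces $n_\mu$ to be a multiple of three, and $n_l=n_\mu/3-2r$ is an integer. The two proton decay operators have charges $n_l$ and $-n_l-r$, so both are allowed. The model of \cite{RNM} is the case $n_\mu=0$, $r=-1$, $w=1$.

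\subsection{Solution of the anomaly constraints}

We now include $K$ and $K^c$, and break $U(1)_X$ with two singlets. A D-flat direction requires their charges to have opposite signs, so we write
\be
X(S_1)=-b,\qquad X(S_2)=a,\qquad p\equiv a+b,
\ee
with $a$ and $b$ coprime positive integers. The lowest invariant monomial is $S_1^aS_2^b$, of degree $p$. When it is balanced against soft terms of size $\tilde m$, the vevs are of order $v$, where $v^{p-2}\sim\tilde mM_{Pl}^{p-3}$. An operator made of $H_uH_d$ and $d$ singlets then gives
\be
\mu\sim\tilde m\,(v/M_{Pl})^{d-p+2}.
\ee
Thus $\mu\sim\tilde m$ corresponds to $d=p-2$ \cite{flat,HPT}. Our assumptions are the following:
\begin{itemize}
\item[(a)] The couplings $QH_uu^c$, $QH_dd^c$, $LH_de^c$ and $L\Sigma H_u$ are gauge invariant. There are $N_\Sigma\geq2$ triplets, the least that can give two neutrinos a mass.
\item[(b)] Each of $KK^c$ and $\Sigma\Sigma$ has a renormalizable coupling to one of $S_1$ and $S_2$. We label the singlets, and choose the sign of $X$, so that $KK^c$ couples to $S_1$.
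\item[(c)] There is an invariant operator $S_1^iS_2^{i'}H_uH_d$ with $i+i'=p-2$.
\end{itemize}
Any number of further singlets without vevs may be present. The main result of this paper is the following.

{\it Under (a)--(c), the anomalies (\ref{A3})--(\ref{AX}) vanish only if $j\equiv3Y_K$ is an integer and}
\be
X(S_1)=-6,\qquad X(S_2)=1,\qquad n_\mu=2,\qquad N_\Sigma=2(j^2-3).\label{main}
\ee
{\it For each integer $j$ with $|j|\geq2$ there is exactly one solution for the charges of the non-singlet fields. In each of them $p=7$, and the unbroken symmetry acts on the MSSM as proton hexality.}

We first determine $p$. By (a) and (b),
\be
n_u=-n_H,\qquad n_d=n_H-n_\mu,\qquad n_e=n_H-n_\mu-n_l,\qquad k=b.\label{yuk}
\ee
The condition $A_3=0$ becomes
\be
b=3n_\mu.\label{b3}
\ee
Modulo $p$, both singlets have charge $-b$. Assumption (c) therefore says that $n_\mu$ is an integer and that
\be
n_\mu\equiv(p-2)b\equiv-2b=-6n_\mu\pmod p .
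\ee
So $p$ divides $7n_\mu$. But $n_\mu$ divides $b$, and $b$ is coprime to $p$. Since $p\geq2$, it follows that $p=7$. Eq.~(\ref{b3}) leaves two possibilities,
\be
(a,b,n_\mu)=(4,3,1)\quad{\rm or}\quad(1,6,2).\label{two}
\ee

Next, we insert Eqs.~(\ref{yuk}) and (\ref{b3}) in $A_Y=0$, and use the result in $A_2=0$. This gives
\be
3n_l=(2j^2-7)\,n_\mu,\qquad 2n_\Sigma N_\Sigma=(3-j^2)\,n_\mu .\label{lin}
\ee
If $\Sigma\Sigma$ coupled to $S_1$, we would have $2n_\Sigma=3n_\mu$ and $j^2=3-3N_\Sigma<0$. It must therefore couple to $S_2$, so that $2n_\Sigma=-a$ and
\be
j^2=3+N_\Sigma\,a/n_\mu .
\ee
In both cases of Eq.~(\ref{two}), $2j^2$ is an integer, and so the rational number $j$ is an integer. The first case gives $j^2=3+4N_\Sigma$, which is impossible because no square equals 3 modulo 4. The second case gives Eq.~(\ref{main}), with
\be
n_\Sigma=-\frac12,\qquad n_l=\frac23(2j^2-7),\qquad n_H=\frac12-n_l .\label{sol}
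\ee
The last relation follows from the coupling $L\Sigma H_u$. The last term of $A_X$ equals $6j(n_K-n_{K^c})$, so $A_X=0$ has exactly one solution for $n_K-n_{K^c}$. All charges are now fixed. Conversely, these charges satisfy (a) and (b), and the operator $S_1S_2^4H_uH_d$ satisfies (c).

It remains to identify the unbroken symmetry. Let $X'=X-2n_HY$, and let $P$ equal $1$ on $H_d$, $-1$ on $d^c$ and $e^c$, and $0$ on the other MSSM fields. Eqs.~(\ref{yuk}) and (\ref{sol}) show that on the MSSM fields
\be
6X'=(8j^2-31)\,B+3L+12P ,\label{Xp}
\ee
where $B$ and $L$ are baryon and lepton number. The gauge transformation $g=\exp(2\pi iX')$ leaves $S_1$, $S_2$, $H_u$ and $H_d$ invariant, so it survives both $U(1)_X$ breaking and electroweak breaking. For every integer $j$ we have $8j^2-31\equiv\pm1\pmod 6$. On color singlet MSSM states, therefore,
\be
g=\exp\left[\frac{2\pi i}{6}(\pm B+3L)\right].\label{g}
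\ee
This is proton hexality, which completes the proof.

The allowed numbers of triplets are $N_\Sigma=2,12,26,\dots$. Note also that for $N_\Sigma=0$, Eq.~(\ref{lin}) would require $j^2=3$. The type I seesaw with one quark pair thus has no solution of this kind.

\subsection{The model with two triplets}

For $N_\Sigma=2$ we have $Y_K=\pm2/3$. We take $Y_K=2/3$, for which hadrons containing $K$ have integer electric charge. From here to the end of sec.~II we multiply all $X$ charges by six, so that they are integers and $X(S_2)=6$. They are listed in Table I, together with five singlets $N_{0,1,2}$ and $\xi_{1,2}$ that cancel ${\rm Tr}X$ and ${\rm Tr}X^3$. Table II verifies all six anomaly conditions. The number of $SU(2)_L$ doublets is that of the MSSM, so there is no global $SU(2)_L$ anomaly.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}\hline
Field & $Q$ & $u^c$ & $d^c$ & $L$ & $e^c$ & $H_u$ & $H_d$ & $\Sigma_{1,2}$ & $K$ & $K^c$\\\hline
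$X$ & $0$ & $1$ & $-13$ & $4$ & $-17$ & $-1$ & $13$ & $-3$ & $10$ & $26$\\\hline
\end{tabular}

\vspace{0.1in}
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
Singlet & $S_1$ & $S_2$ & $N_0$ & $N_1$ & $N_2$ & $\xi_1$ & $\xi_2$\\\hline
$X$ & $-36$ & $6$ & $-3$ & $21$ & $15$ & $20$ & $-2$\\\hline
\end{tabular}
\end{center}
\noindent Table I: The $U(1)_X$ charges of the model with two triplets. Any multiple of $Y$ may be added.

\begin{center}
\begin{tabular}{|c||r|r|r|r|r|r|}\hline
Fields & $A_3$ & $A_2$ & $A_Y$ & $A_X$ & ${\rm Tr}X$ & ${\rm Tr}X^3$\\\hline
quarks and leptons & $-36$ & $12$ & $-108$ & $1320$ & $-135$ & $-34119$\\
$H_u,H_d$ & $0$ & $12$ & $12$ & $-168$ & $24$ & $4392$\\
$\Sigma_1,\Sigma_2$ & $0$ & $-24$ & $0$ & $0$ & $-18$ & $-162$\\
$K,K^c$ & $36$ & $0$ & $96$ & $-1152$ & $108$ & $55728$\\
$S_1,S_2$ & $0$ & $0$ & $0$ & $0$ & $-30$ & $-46440$\\
$N_{0,1,2},\ \xi_{1,2}$ & $0$ & $0$ & $0$ & $0$ & $51$ & $20601$\\\hline
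\end{tabular}
\end{center}
\noindent Table II: Contributions to the anomalies. Each column adds up to zero.
\vspace{0.2in}

The gauge group allows no linear or bilinear term in the superpotential. The most general renormalizable superpotential is
\bea
W&=&h_uQH_uu^c+h_dQH_dd^c+h_lLH_de^c+h_\nu L\Sigma H_u+h_0LH_uN_0+h_KK^cd^cd^c\nonumber\\
&&+\,\frac12S_2\left(f\,\Sigma\Sigma+f_0N_0^2\right)+S_1\left(f_KKK^c+f_NN_1N_2\right).\label{W}
\eea
We allow all higher dimensional operators compatible with the gauge group. Those that determine the spectrum are
\be
W'=\lambda\frac{S_1S_2^6}{M_{Pl}^4}+\lambda_\mu\frac{S_1S_2^4}{M_{Pl}^4}H_uH_d+\lambda_\xi\frac{S_1S_2^3}{M_{Pl}^3}\xi_1\xi_2 .\label{Wp}
\ee
In each of these terms the singlet monomial is the lowest one with the required charge.

Three features deserve mention. First, the charged lepton Yukawa coupling is renormalizable, so the tau mass no longer constrains the breaking scale. Second, we did not ask for the coupling $K^cd^cd^c$. The $YX^2$ anomaly happens to give $K^c$ exactly the charge that allows it. The new quark is thus a diquark that decays promptly, and it leaves no stable colored relic.

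Third, for this field content assumption (c) can be replaced by $n_\mu\neq0$. With $N_\Sigma=2$ and $j=2$, the conditions $A_3=A_2=A_Y=0$ give $k=3n_\mu$ and $2n_\Sigma=-n_\mu/2$ without using (c). The singlet charges are then in the ratio $-6:1$, and the first two terms of Eq.~(\ref{Wp}) follow. For two triplets and a charge $2/3$ quark, $\mu\sim\tilde m$ is itself a consequence of anomaly cancellation.

\subsection{Symmetry breaking, the $\mu$ term and neutrino masses}

Apart from $S_1$ and $S_2$, no singlet has a charge divisible by six. No other field can therefore appear linearly in the potential with only $S_1$ and $S_2$, and it is consistent to set all other fields to zero. Including soft terms, the potential is
\bea
V&=&\frac{|\lambda|^2}{M_{Pl}^8}\left(|S_2|^{12}+36|S_1|^2|S_2|^{10}\right)+\frac{g_X^2}{2}\left(6|S_2|^2-36|S_1|^2\right)^2\nonumber\\
&&+\,m_1^2|S_1|^2+m_2^2|S_2|^2+\left(A\lambda\frac{S_1S_2^6}{M_{Pl}^4}+{\rm h.c.}\right).\label{V}
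\eea
The D-term imposes $|S_2|^2=6|S_1|^2\equiv v^2$, up to relative corrections of order $\tilde m^2/(g_Xv)^2$. One phase is eaten by the gauge boson, and the other is fixed by $A\neq0$. With $y=|\lambda|v^5/M_{Pl}^4$ and $\bar m^2=m_2^2+m_1^2/6$, we find
\be
V=v^2\left(\bar m^2-\frac{2}{\sqrt6}|A|y+7y^2\right),\qquad
\frac{dV}{dv}=2v\left(\bar m^2-\frac{7}{\sqrt6}|A|y+42y^2\right).
\ee
If $\bar m^2<7|A|^2/144$, the derivative changes from negative to positive at
\be
y=\frac{|A|+\sqrt{|A|^2-144\,\bar m^2/7}}{12\sqrt6},\label{y}
\ee
which is therefore a minimum. For $\bar m^2<0$ it lies below the origin. The quantity $y$ is set by the soft terms alone; for example, $\bar m=0$ and $|A|=15$ TeV give $y\simeq1$ TeV. With $M_{Pl}=2.4\times10^{18}$ GeV,
\be
v=\left(\frac{yM_{Pl}^4}{|\lambda|}\right)^{1/5}\simeq2\times10^{15}\ {\rm GeV}\left(\frac{y/|\lambda|}{1\ {\rm TeV}}\right)^{1/5},\qquad
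|\mu|=\left|\frac{\lambda_\mu}{\lambda}\right|\frac{y}{\sqrt6}.\label{v}
\ee
Since $|F_{S_1}/S_1|=|F_{S_2}/S_2|=\sqrt6\,y$, the soft Higgs mixing term $B\mu$ is of order $\tilde m\mu$. The K\"ahler term $S_2^{\dagger2}H_uH_d/M_{Pl}^2$ changes $\mu$ only at order $\tilde mv^2/M_{Pl}^2$.

The fields $\Sigma_{1,2}$, $N_{0,1,2}$, $K$ and $K^c$ get masses proportional to $v$ from Eq.~(\ref{W}). The remaining entries of the $N$ mass matrix are smaller by at least a factor $v/M_{Pl}\sim10^{-3}$. The $\xi$ pair has the mass
\be
M_\xi=\left|\frac{\lambda_\xi}{\lambda}\right|\frac{y}{\sqrt6}\,\frac{M_{Pl}}{v}\sim5\times10^5\ {\rm GeV}.
\ee
These supersymmetric masses are all much larger than $\tilde m$, so none of the corresponding scalars is tachyonic. The vacuum is thus locally stable provided the MSSM soft masses obey the usual conditions. At low energies we are left with the MSSM and one singlet multiplet along the flat direction, whose mass is of order $\tilde m$ and whose couplings are suppressed by $1/v$.

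The two neutral triplet components and $N_0$ act as three seesaw partners. Let $h_{i\alpha}$ be their couplings to $\nu_iH_u^0$, and $f_\alpha v$ their masses. Then
\be
(m_\nu)_{ij}=-\frac{\langle H_u^0\rangle^2}{v}\sum_{\alpha=1}^3\frac{h_{i\alpha}h_{j\alpha}}{f_\alpha},\qquad
\frac{\langle H_u^0\rangle^2}{v}\simeq0.015\ {\rm eV}\left(\frac{1\ {\rm TeV}}{y/|\lambda|}\right)^{1/5},
\ee
for $\langle H_u^0\rangle\simeq174$ GeV. The matrix $h$ is unconstrained by $U(1)_X$, so any pattern of masses and mixings can be accommodated. The atmospheric scale of $0.05$ eV requires $h^2/f\simeq3$. Because of the fifth root, this estimate depends only weakly on the soft masses. The observed neutrino mass scale is thus reproduced with couplings of order one, from a power that was fixed by the color anomaly.

\subsection{Absence of baryon violating operators}

Table III lists the charges of the dangerous operators. An insertion of $S_1$, $S_2$ or their conjugates changes the charge by a multiple of six, so none of these operators is generated at any order.

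\begin{center}
\begin{tabular}{|c||c|c|}\hline
Operator & $X$ & $X$ mod 6\\\hline
$LH_u$ & $3$ & $3$\\
$QLd^c,\ LLe^c$ & $-9$ & $3$\\
$u^cd^cd^c$ & $-25$ & $5$\\
$QQQH_d$ & $13$ & $1$\\
$QQQL$ & $4$ & $4$\\
$u^cu^cd^ce^c,\ u^cd^cd^cN_0$ & $-28$ & $2$\\
$QQu^{c\dagger}e^{c\dagger},\ QLu^{c\dagger}d^{c\dagger}$ & $16$ & $4$\\
$(u^cd^cd^c)^2$ & $-50$ & $4$\\\hline
\end{tabular}
\end{center}
\noindent Table III: Charges of baryon and lepton number violating operators.
\vspace{0.2in}

The general statement follows from Eq.~(\ref{g}). Every process with external MSSM particles obeys $\Delta B+3\Delta L\equiv0\pmod6$, that is,
\be
\Delta B\equiv0\pmod3,\qquad\Delta B+\Delta L\equiv0\pmod2 .
\ee
The second rule is R-parity. The first forbids proton decay, neutron-antineutron oscillation and dinucleon decay. The only new particles that transform under $g^2$ are those in $K$, $K^c$ and $\xi_{1,2}$, and they are far heavier than the proton. The proton is therefore the lightest color singlet state with $g^2\neq1$, and it cannot decay. Since $g$ belongs to an anomaly free gauge group, this holds for arbitrary superpotential and K\"ahler operators and in the presence of instantons. It is also expected to hold in quantum gravity \cite{KW}.

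\section{Exact stability with left-right symmetry}

The left-right model of \cite{RNM}, which builds on \cite{perez}, can be improved by a much simpler change. Its gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}\times U(1)_X$. Listing the last four quantum numbers, its fields are
\bea
&&Q(2,1,\tfrac13,n_q),\quad Q^c(1,2,-\tfrac13,-n_q),\quad L(2,1,-1,n_l),\quad L^c(1,2,1,-n_l),\nonumber\\
&&\Sigma(3,1,0,n_\Sigma),\quad\Sigma^c(1,3,0,-n_\Sigma),\quad\chi(2,1,1,x),\quad\chi^c(1,2,-1,-x).
\eea
There are also doublets $\bar\chi,\bar\chi^c$ in the conjugate representations, a neutral bi-doublet $\phi$, and singlets $S,\bar S$ of charges $\mp2n_\Sigma$, with $n_\Sigma\neq0$. The Yukawa couplings are
\be
W^{LR}=h_qQ\phi Q^c+h_lL\phi L^c+f(L\chi\Sigma+L^c\chi^c\Sigma^c)+f'(S\Sigma\Sigma+\bar S\Sigma^c\Sigma^c).
\ee
The model of \cite{RNM} has three copies of $\Sigma$ and $\Sigma^c$. We allow $N_\Sigma$ copies.

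Each field has a partner with opposite $B-L$ and $X$, so all anomalies that do not involve $SU(2)_L$ or $SU(2)_R$ cancel in pairs. The $SU(2)_L^2X$ and $SU(2)_R^2X$ anomalies both vanish if
\be
3(3n_q+n_l)+4N_\Sigma n_\Sigma=0 .\label{LR}
\ee
In particular, anomaly cancellation does not require $N_\Sigma=3$.

\subsection{R-parity and proton decay operators}

{\it For any vevs of $S$, $\bar S$, $\phi$ and the doublets, proton hexality is unbroken if $N_\Sigma$ is not a multiple of three. Otherwise $QQQL$ is allowed.}

To show this, add a multiple of $B-L$ to $X$ so that $x=0$, and normalize $X(S)=1$. Then $n_\Sigma=-1/2$, the coupling $L\chi\Sigma$ gives $n_l=1/2$, and Eq.~(\ref{LR}) gives $3n_q=2N_\Sigma/3-1/2$. All Higgs fields have integer charges, so $\exp(2\pi iX)$ is unbroken. On the quarks and leptons,
\be
6X=(4N_\Sigma-3)B+3L .
\ee
If $N_\Sigma$ is not a multiple of three, then $4N_\Sigma-3\equiv\pm1\pmod6$ and we recover Eq.~(\ref{g}). If it is a multiple of three, the operator $QQQL\,\bar S^{2N_\Sigma/3}$ is invariant. For $N_\Sigma=3$ this is the operator found in \cite{RNM}.

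Adding a fourth pair of triplets to that model therefore keeps its mechanism for neutrino masses, makes the proton exactly stable, and removes the bound $\langle\bar S\rangle<10^{12}$ GeV. There is no conflict with sec.~II\,A, because $\Sigma^c$ and the doublets contain states with hypercharge. Unlike the model of sec.~II, this version does not explain $\mu$ or the seesaw scale.

\section{Comments and Conclusion}

We add three comments on the model of Table I.

(i) The thresholds of $\Sigma$ and $K$ affect gauge coupling unification. The one loop MSSM coefficients are $(b_1,b_2,b_3)=(33/5,1,-3)$. The two triplets add $(0,4,0)$ and the quark pair adds $(8/5,0,1)$. Let $M_G\simeq2\times10^{16}$ GeV be the MSSM unification scale and $M_U$ the new one, and define $t=\ln(M_U/M_G)$, $s=\ln(M_G/M_\Sigma)$ and $z=\ln(M_G/M_K)$. The couplings still meet if
\be
\tfrac{41}{5}t+\tfrac85z=5t+4s=-2t+z ,
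\ee
that is, if $z=17s/6$ and $t=-s/6$. For $M_\Sigma=10^{15}$ GeV this gives $M_K\simeq4\times10^{12}$ GeV, or $f_K\simeq5\times10^{-3}$, and $M_U\simeq1.2\times10^{16}$ GeV. Unification can thus be kept, but it requires this relation between the masses. We have not embedded the model in a simple group.

(ii) A $U(1)$ broken at a high scale leaves a D-term contribution to the scalar masses \cite{Dterm}. At the minimum, the F-term and $A$-term parts of Eq.~(\ref{V}) have equal derivatives with respect to $|S_1|^2$ and $|S_2|^2$. Subtracting the two stationarity conditions then gives
\be
\delta m_i^2=X_i\,\frac{m_1^2-m_2^2}{42},
\ee
with $X_i$ from Table I, up to a term proportional to hypercharge from kinetic mixing. These shifts are the same in all generations and so introduce no flavor violation. They offer a way to test the charge assignment if superpartners are found.

(iii) The uniqueness result concerns the fields with standard model charges. The five singlets of Table I are one solution of the two remaining anomaly conditions, and we do not claim that it is the only or the smallest one. We have taken the soft terms as given, and have shown that the vacuum is a local minimum without surveying distant ones. We have also not studied the cosmology of the flat direction, or of the $\xi$ fields, which decay only through operators of high dimension.

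To summarize, triplets and singlets alone cannot make the proton stable in MSSM$_{III}$, but one additional vector-like quark can. Under assumptions (a)--(c), the color anomaly forces the flat direction to be lifted at degree seven, which places the seesaw scale at $(\tilde mM_{Pl}^4)^{1/5}$. The electroweak anomalies then fix the number of triplets in terms of the quark's hypercharge and leave proton hexality unbroken. In the resulting model one anomaly free, generation blind $U(1)_X$ accounts for R-parity, the stability of the proton, the size of $\mu$ and the scale of neutrino masses. The observation of proton decay or of neutron-antineutron oscillation, at any rate, would rule it out.

\end{document}
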